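\documentclass[11pt]{amsart}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GG}{\mathbf G}
\newcommand{\TT}{\mathbf T}
\newcommand{\Gder}{\mathbf G^{\mathrm{der}}}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\gder}{\mathfrak g^{\mathrm{der}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
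\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Galois representations ramified at one prime]{Galois representations ramified at one prime via a fixed point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $\GG$ a split connected reductive group
whose center has dimension at most one. Under two root-theoretic
conditions, A.~Ray recently constructed infinitely many Galois
representations with open image in $\GG(\Zp)$ which ramify at no finite
prime other than $p$. We give a short proof of this theorem, dropping
one condition and weakening the other.

The Galois group of the maximal $p$-ramified pro-$p$ extension of
$\Q(\mu_p)$ is not free when $p$ is irregular. We show that it still has
the mapping property of a free group with respect to deep congruence
subgroups, because its relations can be solved there by the contraction
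principle. Greenberg's method for regular primes then applies to every
odd prime, with no deformation theory and no Iwasawa theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The inverse Galois problem has a version for $p$-adic Lie groups: given
a reductive group $\GG$, find a representation of the absolute Galois
group of $\Q$ with open image in $\GG(\Zp)$. Elliptic curves settle the
case of $\GL_2$. In higher rank geometric examples are scarce, and those
that are known, such as the ones of Katz \cite{Katz}, come with little
control over ramification. Here we ask that $p$ be the only ramified
finite prime. In other words, we look for representations of the Galois
group $G_{\{p\}}$ of the maximal extension of $\Q$ unramified outside
$\{p,\infty\}$.

The first construction is due to Greenberg \cite{Greenberg}. Let $P$ be
the Galois group of the maximal pro-$p$ extension of $\Q(\mu_p)$
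unramified outside $p$. For regular $p$ this group is free, so a
representation is obtained by assigning matrices to its generators,
compatibly with the action of $\Gal(\Q(\mu_p)/\Q)$. Greenberg treated
$\GL_n$ in this way for regular $p\geq4\lfloor n/2\rfloor+1$, and Cornut
and J.~Ray \cite{CornutRay} treated simple adjoint groups for large
regular $p$.

Irregular primes were reached by lifting residual representations whose
obstruction group vanishes. A.~Ray \cite{Ray2021,Ray2023} did this for
$\GL_n$, and Tang \cite{Tang} for reductive groups, under hypotheses on
the size of $p$ and on the class group of $\Q(\mu_p)$. Maire
\cite{Maire} obtained $\GL_n$ for all $n$ when $p\equiv3\pmod4$, and for
the other odd primes at the cost of ramification at $2$. The class group
hypotheses were finally removed in \cite{Ray2026}. That proof uses
Iwasawa theory to select a toral representation with finite obstruction
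group, lifts a perturbation of it by the relative method of
Fakhruddin--Khare--Patrikis \cite{FKP}, and follows the root vectors
through the congruence filtration.

Our purpose is to show that Greenberg's direct method suffices. By
classical theorems of Shafarevich and Brumer, each relation of $P$ can be
put in the form $z^q=w$, where $z$ is a generator, $q$ is a power of $p$
and $w$ lies in the commutator subgroup. Among matrices congruent to $1$
modulo $p^a$, forming commutators gains $a$ digits of precision, while
extracting a $q$-th root loses a fixed number. For large $a$ the
equations $z=w^{1/q}$ therefore have a unique solution, whatever values
are given to the other generators. Existence produces representations of
$P$, and uniqueness shows that they extend to $G_{\{p\}}$.

To state the result, let $\TT\subset\GG$ be a split maximal torus and
$\Phi$ its root system. Given a cocharacter $\lambda\in X_*(\TT)$, call a
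root $\alpha$ \emph{odd} if $\langle\alpha,\lambda\rangle$ is odd. The
trivial group is excluded throughout.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $\GG/\Z$ be a split connected reductive
group with $\dim Z(\GG)\leq1$. Suppose that, for some
$\lambda\in X_*(\TT)$, every irreducible component of $\Phi$ contains an
odd root. Then there are uncountably many pairwise nonconjugate
continuous representations $\rho:G_{\{p\}}\to\GG(\Zp)$ with open image.
Each of these images contains a principal congruence subgroup of
$\Gder(\Zp)$ and projects to an open subgroup of $(\GG/\Gder)(\Zp)$.
\end{theorem}

This contains \cite[Theorem~1.1]{Ray2026}, where all simple roots are
required to be odd and $p$ is required to be ``Lie-good'' for $\GG$. The
general linear group is a special case.

\begin{corollary}\label{cor:GLn}
For every odd prime $p$ and every $n>1$, there are uncountably many
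pairwise nonconjugate continuous representations
$G_{\{p\}}\to\GL_n(\Zp)$ with open image.
\end{corollary}

Apart from Greenberg's, the work closest to ours is Maire's. He also
starts from the theorems of Shafarevich and Brumer, but needs the torsion
of $P^{\ab}$ to share no character with the adjoint representation.
Proposition~\ref{prop:free} allows this torsion to be arbitrary. The idea
of obtaining open image from Kuranishi's two generators of a semisimple
Lie algebra \cite{Kuranishi} is taken from \cite{Maire}, and
Lemma~\ref{lem:open} is the version for root systems of an argument of
Lim and Maire \cite{LimMaire}. Proposition~\ref{prop:free} is a form of
Hensel's lemma. For discrete groups, the implicit function theorem is
applied at the trivial representation in a similar way; see for instance
\cite{MarcheWolff}. Absorbing a bounded denominator at a deep level is
also the principle behind \cite{FKP,Ray2026}.

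Brumer's theorem lies deeper than the weak Leopoldt theorem used in
\cite{Ray2026}, but the method does not depend on it. The appendix, which
is not needed for the proof, carries out a slightly longer variant using
only the arithmetic input of \cite{Ray2026}.

\section{Preliminaries}\label{sec:preliminaries}

We begin with notation and a criterion for openness. Homomorphisms are
continuous, and subgroups of profinite groups, including commutator
subgroups, are closed.

Fix a closed embedding $\GG\subset\GL_N$ over $\Z$. Let
$\frakg,\gder,\frakt\subset M_N(\Qp)$ be the Lie algebras of
$\GG,\Gder,\TT$ over $\Qp$, and put $L=\frakg\cap M_N(\Zp)$. For
$a\geq1$ let $U_a$ be the group of $g\in\GG(\Zp)$ with
$g\equiv1\pmod{p^a}$. Then $[U_a,U_b]\subset U_{a+b}$.

Since $p$ is odd, $\exp$ and $\log$ are mutually inverse bijections
between $p^aL$ and $U_a$, and both preserve congruences modulo powers of
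$p$. Consequently, if $q\mid p^e$ and $a>e$, every $g\in U_a$ has a
unique $q$-th root $g^{1/q}=\exp(q^{-1}\log g)$ in $U_1$. For
$g,h\in U_a$ and $b\geq a$ we have
\begin{equation}\label{eq:roots}
 g^{1/q}\in U_{a-e},
 \qquad
 g\equiv h\pmod{p^b}\ \Longrightarrow\
 g^{1/q}\equiv h^{1/q}\pmod{p^{b-e}}.
\end{equation}

Fix $\lambda$ as in Theorem~\ref{thm:main}, and let
$\frakg=\frakg^+\oplus\frakg^-$ be the eigenspace decomposition for the
involution $\Ad\lambda(-1)$. Thus $\frakg^-$ is the sum of the odd root
spaces. Call $(H,Y)\in\frakt\times\frakg^-$ a \emph{generic pair} if the
numbers $\alpha(H)$, $\alpha\in\Phi$, are pairwise distinct, if
$\frakg=\gder+\Qp H$, and if $Y$ has a nonzero component in every odd
root space. As $\dim Z(\GG)\leq1$, the conditions on $H$ exclude only
finitely many hyperplanes of $\frakt$. So generic pairs exist, and they
remain generic when $H$ and $Y$ are multiplied by nonzero scalars.

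\begin{lemma}\label{lem:open}
Let $(H,Y)$ be a generic pair with $H,Y\in pL$. Every closed subgroup
$C\subset\GG(\Zp)$ containing $\exp H$ and $\exp Y$ is open.
\end{lemma}

\begin{proof}
A closed subgroup of a $p$-adic Lie group is a Lie subgroup
\cite[Part~II, Chapter~V, \S9]{Serre}. The Lie algebra
$\mathfrak c\subset\frakg$ of $C$ contains $H$ and $Y$, and it suffices
to prove $\mathfrak c=\frakg$. Since the $\alpha(H)$ are distinct, each
root component of $Y$ is obtained from $Y$ by applying a polynomial in
$\ad H$. Hence $\mathfrak c$ contains $\frakg^-+[\frakg^-,\frakg^-]$.
This subspace is stable under bracketing with $\frakg^+$ and with
$\frakg^-$, so it is an ideal of $\frakg$. By the hypothesis on $\lambda$
it has nonzero intersection with every simple ideal of $\gder$, and
therefore contains $\gder$. Thus
$\mathfrak c\supset\gder+\Qp H=\frakg$.
\end{proof}

\section{Pro-$p$ presentations and the fixed point argument}
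\label{sec:fixed-point}

In this section $Q$ is any pro-$p$ group which has a presentation with
$s+r$ generators and $r$ relations, and whose abelianization has
$\Zp$-rank exactly $s$. Let $p^e$ annihilate the torsion of $Q^{\ab}$,
and let $x_1,\ldots,x_s\in Q$ map to a basis of $Q^{\ab}$ modulo torsion.

\begin{lemma}\label{lem:presentation}
The group $Q$ has a pro-$p$ presentation
\[
 Q=\langle x_1,\ldots,x_s,z_1,\ldots,z_r\mid
 z_1^{q_1}=w_1,\ \ldots,\ z_r^{q_r}=w_r\rangle,
\]
where each $q_j$ divides $p^e$ and each $w_j$ lies in the commutator
subgroup of the free pro-$p$ group on these generators.
\end{lemma}

\begin{proof}
Write $Q=F/R$, with $F$ free of rank $s+r$ and $R$ normally generated by
$r$ elements, and lift the $x_i$ to $F$. The image $\overline R$ of $R$
in $F^{\ab}$ has rank $r$. By the theory of elementary divisors there are
$z_1,\ldots,z_r\in F$ such that the $x_i$ and $z_j$ give a basis of
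$F^{\ab}$, and suitable powers $z_j^{q_j}$, with $q_j\mid p^e$, give a
basis of $\overline R$. By the Burnside basis theorem, the $x_i$ and
$z_j$ generate $F$ freely.

Choose $w_j\in[F,F]$ with $z_j^{q_j}w_j^{-1}\in R$. The $\Zp$-module
$R/[R,F]$ is generated by $r$ elements and surjects onto
$\overline R\simeq\Zp^r$, so this surjection is an isomorphism. Hence the
elements $z_j^{q_j}w_j^{-1}$ generate $R/[R,F]$. As $F$ is a pro-$p$
group, they generate $R$ as a normal subgroup.
\end{proof}

\begin{lemma}\label{lem:difference}
Let $b\geq a\geq1$, and let $\phi,\phi'$ be homomorphisms from a pro-$p$
group $F$ to $U_a$ which agree modulo $p^b$. Then
$f\mapsto\phi'(f)\phi(f)^{-1}$ defines a homomorphism from $F$ to the
abelian group $U_b/U_{a+b}$. In particular, $\phi$ and $\phi'$ agree
modulo $p^{a+b}$ on $[F,F]$.
\end{lemma}

\begin{proof}
The subgroup $U_b/U_{a+b}$ is central in $U_a/U_{a+b}$.
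\end{proof}

The next statement takes the place of freeness.

\begin{proposition}\label{prop:free}
Let $a>e$. For any $g_1,\ldots,g_s\in U_a$ there is a unique homomorphism
$Q\to U_a$ sending $x_i$ to $g_i$ for all $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:presentation}, such homomorphisms correspond to the
tuples $h\in U_a^r$ with $h_j^{q_j}=w_j(g,h)$ for all $j$. Since
$w_j(g,h)\in[U_a,U_a]\subset U_{2a}$, it follows from \eqref{eq:roots}
that
\[
 \Theta(h)=\bigl(w_j(g,h)^{1/q_j}\bigr)_{1\leq j\leq r}
\]
lies in $U_{2a-e}^r\subset U_a^r$. The tuples we seek are exactly the
fixed points of $\Theta$.

Suppose that $h\equiv h'\pmod{p^b}$ with $b\geq a$.
Lemma~\ref{lem:difference} gives $w_j(g,h)\equiv w_j(g,h')\pmod{p^{a+b}}$,
and then \eqref{eq:roots} gives
\[
 \Theta(h)\equiv\Theta(h')\pmod{p^{\,b+a-e}}.
\]
As $a>e$, the map $\Theta$ is a contraction of the complete metric space
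$U_a^r$. It therefore has exactly one fixed point.
\end{proof}

\section{Cyclotomic generators}\label{sec:cyclotomic}

We now turn to the arithmetic. Put $K=\Q(\mu_p)$ and $m=(p-1)/2$. Let $M$
be the maximal pro-$p$ extension of $K$ unramified outside $p$, and set
\[
 P=\Gal(M/K),\qquad \cG=\Gal(M/\Q).
\]
Then $\cG$ is a quotient of $G_{\{p\}}$, and the cyclotomic character is
a surjection $\chi:\cG\to\Zp^\times$. We use three classical facts.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item (Shafarevich.) For some $r\geq0$, the pro-$p$ group $P$ has a
presentation with $m+1+r$ generators and $r$ relations. See
\cite[Theorems~11.5 and~11.8]{Koch} or \cite[Theorem~10.7.13]{NSW}.
\item (Class field theory.) Let $V\subset\Qp(\mu_p)$ be the $\Qp$-span of
the $p$-adic logarithms of the units of $K$. Then
$P^{\ab}\otimes_{\Zp}\Qp\simeq\Qp(\mu_p)/V$ as $\Gal(K/\Q)$-modules. See
\cite[\S13.1]{Washington}.
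\item (Brumer.) Leopoldt's conjecture holds for $K$, that is,
$\dim V=m-1$. See \cite{Brumer} or \cite[Theorem~5.25]{Washington}.
\end{enumerate}

Let $\Gamma\subset\cG$ be generated by an element whose image under
$\chi$ generates $\Zp^\times$ topologically. Being procyclic, with a
pro-$p$ subgroup of index $p-1$, the group $\Gamma$ is a quotient of
$\Z/(p-1)\times\Zp$. Hence $\chi:\Gamma\to\Zp^\times$ is an isomorphism.
Fix $\zeta\in\Zp^\times$ of order $p-1$, and define
$\sigma,\gamma,c\in\Gamma$ by
\[
 \chi(\sigma)=\zeta,\qquad\chi(\gamma)=1+p,\qquad c=\sigma^m.
\]
Then $\cG=P\rtimes\langle\sigma\rangle$, the element $\gamma\in P$
commutes with $\sigma$, and $c$ is an involution which acts on $K$ as
complex conjugation.

\begin{lemma}\label{lem:generators}
There is $y\in P$ with $cyc^{-1}=y^{-1}$ such that the $m+1$ elements
\[
 \gamma,\qquad y_i=\sigma^iy\sigma^{-i}\quad(0\leq i<m)
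\]
map to a basis of $P^{\ab}$ modulo torsion.
\end{lemma}

\begin{proof}
Let $A$ be $P^{\ab}$ modulo torsion, and write $A=A^+\oplus A^-$
according to the action of $c$. By the normal basis theorem,
$\Qp(\mu_p)$ is the regular representation of $\langle\sigma\rangle$.
Every unit of $K$ is real up to a root of unity, so $c$ acts trivially on
$V$. By (B) and (C), $A^+$ has rank one, and $A^-$ is the direct sum of
$m$ eigenspaces for $\sigma$, each of rank one. Their eigenvalues are the
odd powers of $\zeta$, which are distinct modulo $p$. Hence $A^-$ is free
of rank one over $\Zp[\sigma]/(\sigma^m+1)$.

Let $u\in P$ map to a generator of this module, and put
$y=ucu^{-1}c^{-1}$. Then $cyc^{-1}=y^{-1}$, and the image of $y$ in $A$
is twice that of $u$. So the $y_i$ give a basis of $A^-$. The image of
$\gamma$ lies in $A^+$. It is not divisible by $p$, since $\chi(\gamma)$
generates $\chi(P)=1+p\Zp$, and so it generates $A^+$.
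\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

By (A) and Lemma~\ref{lem:generators}, Proposition~\ref{prop:free}
applies to $P$ and the elements $\gamma,y_0,\ldots,y_{m-1}$. Fix an
integer $a>e$, where $p^e$ annihilates the torsion of $P^{\ab}$, and put
$t=\lambda(\zeta)\in\TT(\Zp)$.

\begin{proposition}\label{prop:representation}
For all $H\in\frakt\cap p^aL$ and $Y\in\frakg^-\cap p^aL$, there is a
representation $\rho:\cG\to\GG(\Zp)$ with $\rho(\gamma)=\exp H$ and
$\rho(y)=\exp Y$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:free} provides $\rho:P\to U_a$ with
\[
 \rho(\gamma)=\exp H,\qquad
 \rho(\sigma^iy\sigma^{-i})=t^i\exp(Y)\,t^{-i}\quad(0\leq i<m).
\]
The second formula also holds for $i=m$. Indeed,
$\sigma^my\sigma^{-m}=y^{-1}$ and $t^m=\lambda(-1)$, so both sides equal
$\exp(-Y)$. Moreover, $\sigma$ commutes with $\gamma$ and $t$ commutes
with $\exp H$. Thus the two homomorphisms $P\to U_a$ given by
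\[
 g\longmapsto\rho(\sigma g\sigma^{-1})
 \qquad\text{and}\qquad
 g\longmapsto t\rho(g)t^{-1}
\]
agree on $\gamma,y_0,\ldots,y_{m-1}$. By the uniqueness in
Proposition~\ref{prop:free}, they are equal. Since $t^{p-1}=1$, setting
$\rho(\sigma)=t$ extends $\rho$ to $\cG=P\rtimes\langle\sigma\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a generic pair $(H,Y)$ in $p^aL$. For each nonzero $x\in\Zp$,
Proposition~\ref{prop:representation} gives a representation $\rho_x$ of
$\cG$, and hence of $G_{\{p\}}$, with
\[
 \rho_x(\gamma)=\exp(xH),\qquad\rho_x(y)=\exp Y.
\]
Its image is open by Lemma~\ref{lem:open}. It therefore contains
$U_b\cap\Gder(\Zp)$ for some $b$. Its projection to $(\GG/\Gder)(\Zp)$ is
open because $\GG\to\GG/\Gder$ is smooth.

If $\rho_x$ and $\rho_{x'}$ are conjugate, then the matrices $xH$ and
$x'H$ have the same eigenvalues. As $H$ is nonzero and diagonalizable,
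this leaves finitely many $x'$ for each $x$. The $\rho_x$ thus fall into
uncountably many conjugacy classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GLn}]
The center of $\GL_n$ has dimension one and its root system is
irreducible. For $\lambda(x)=\operatorname{diag}(x,1,\ldots,1)$ the root
$e_1-e_2$ is odd, so Theorem~\ref{thm:main} applies.
\end{proof}

\appendix

\section{A variant without Brumer's theorem}\label{sec:variant}

Here we fix the image of $\Gamma$ first, and solve the relations on the
kernel of $\chi$. We keep $\Gamma,\sigma,\gamma,c$ and $t$, whose
definitions did not use (A)--(C), but choose $y$ and $a$ afresh. Put
$\cN=\ker\chi$ and $\cX=\cN^{\ab}$, so that $\cG=\cN\rtimes\Gamma$. The
ring $\Lambda=\Zp[[\Gamma]]$ is the product of the rings
$\Lambda_i\simeq\Zp[[\gamma-1]]$, $i\in\Z/(p-1)$, where $\sigma=\zeta^i$
in $\Lambda_i$. Let $\epsilon_i=1$ if $i$ is odd or zero, and
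$\epsilon_i=0$ otherwise. Besides the Kronecker--Weber theorem, we use
the following two facts.

\begin{enumerate}[label=\textup{(\Alph*)},start=4]
\item (Weak Leopoldt.) The module $\cX$ is finitely generated of rank $m$
over $\Zp[[\gamma-1]]$; see \cite[Theorem~13.31]{Washington}.
\item One has
$\dim H^1(\cG,\Fp(i))-\dim H^2(\cG,\Fp(i))\geq\epsilon_i$. For
$G_{\{p\}}$, equality holds by Tate's Euler characteristic formula
\cite[Theorem~8.7.4]{NSW}. Inflation from $\cG$ is bijective on $H^1$ and
injective on $H^2$, because the kernel of $G_{\{p\}}\to\cG$ has no
quotient of order $p$.
\end{enumerate}

\begin{proposition}\label{prop:variant}
There are $y\in\cN$ and a finite set $\mathcal E\subset\Qp$ with the
following property. If $H\in\frakt\cap pL$ and
$\alpha(H)\notin\mathcal E$ for all $\alpha\in\Phi$, then for every
sufficiently small $Y\in\frakg^-$ there is a representation
$\rho:\cG\to\GG(\Zp)$ with $\rho(\gamma)=\exp H$ and $\rho(y)=\exp Y$.
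\end{proposition}

\begin{proof}
\emph{The presentation.} Let $z_1,\ldots,z_k\in\cN$ generate $\cX$ over
$\Lambda$, and let $y\in\cN$ be any element with $cyc^{-1}=y^{-1}$. Let
$F$ be the universal pro-$p$ group with $\Gamma$-action on generators
$y,z_1,\ldots,z_k$ subject only to $c(y)=y^{-1}$. Then
$F^{\ab}=\Lambda/(1+c)\oplus\Lambda^k$, and
$\dim H^1(F\rtimes\Gamma,\Fp(i))=k+\epsilon_i$. Let $R$ be the kernel of
the surjection $F\to\cN$. The five-term exact sequence and (E) give
\[
 \dim\Hom_\Gamma\bigl(R/[R,F],\Fp(i)\bigr)\leq k
 \qquad\text{for all }i.
\]
By Nakayama's lemma, $R$ is generated as a normal subgroup of
$F\rtimes\Gamma$ by $k$ elements $r_1,\ldots,r_k$.

\emph{The determinant.} This presentation shows that $\Lambda_i\cX$ has
rank at least one for odd $i$. By (D), its rank is one for odd $i$ and
zero for even $i$. We now take $y=ucu^{-1}c^{-1}$, where $u\in\cN$ has
nontorsion image in each odd component. Then $\cX/\Lambda y$ is torsion.
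It is presented by the matrix $J\in M_k(\Lambda)$ which expresses the
$r_j$ in terms of $z_1,\ldots,z_k$ in $F^{\ab}/\Lambda y$. Hence every
component $f_i$ of $\det J$ is a nonzero power series. Also $f_0(0)\neq0$,
because $\cX_\Gamma=0$ by the Kronecker--Weber theorem.

Map $\Gamma$ to $\TT(\Zp)$ by $\sigma\mapsto t$, $\gamma\mapsto\exp H$,
and let it act by conjugation. Then $\det J$ acts on $\frakt$ by $f_0(0)$
and on the root space of $\alpha$ by
$f_{\langle\alpha,\lambda\rangle}(\exp\alpha(H)-1)$. By Weierstrass
preparation these scalars are nonzero once the $\alpha(H)$ avoid a finite
set $\mathcal E$. In that case $J$ is invertible on $\frakg^k$. Choose
$e\geq0$ with $p^eJ^{-1}L^k\subset L^k$, and put $a=e+1$.

\emph{The iteration.} Let $Y\in\frakg^-\cap p^{a+e}L$. For $h\in U_a^k$,
let $\phi_h:F\to U_a$ be the equivariant homomorphism with
$y\mapsto\exp Y$ and $z_j\mapsto h_j$. Put
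$\Psi(h)=(\log\phi_h(r_j))_j$, so that $\Psi(1)\in p^{a+e}L^k$. Suppose
that $\Psi(h)\in p^{b+e}L^k$ with $b\geq a$. Set
$v=-J^{-1}\Psi(h)\in p^bL^k$ and $h'_j=\exp(v_j)h_j$. By
Lemma~\ref{lem:difference}, $\phi_{h'}\phi_h^{-1}$ is an equivariant
homomorphism
\[
 F\longrightarrow U_b/U_{a+b}\simeq p^bL/p^{a+b}L.
\]
It sends $y$ to $0$ and $z_j$ to $v_j$, hence $r_j$ to
$(Jv)_j=-\log\phi_h(r_j)$. Therefore
$\Psi(h')\in p^{a+b}L^k=p^{(b+1)+e}L^k$. Starting from $h=1$, these
corrections converge to a zero $h$ of $\Psi$. Then $\phi_h$ factors
through $\cN$, and together with $\Gamma\to\TT(\Zp)$ it defines $\rho$.
\end{proof}

If $(H,Y)$ is a generic pair in $pL$, then no $\alpha(H)$ vanishes, so
Proposition~\ref{prop:variant} applies to $xH$ for all but finitely many
$x\in\Zp$. Replacing $Y$ by a small nonzero multiple depending on $x$,
the proof of Theorem~\ref{thm:main} goes through as before.

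\end{document}
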